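\documentclass[11pt]{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A note on minimum locating sets in twin-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousquet, Chuet, Falgas-Ravry, Jacques and Morelle proved that the location-domination number of an $n$-vertex twin-free graph is at most $\lceil\frac{5}{8}n\rceil$. We give a one-page, self-contained proof of their theorem, using an exchange argument on a minimum locating set. The proof yields the stronger bound $\lfloor\frac{3}{5}n\rfloor+1$.
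\end{abstract}

\section{Introduction}

\subsection{Background and results}

A locating-dominating set of a graph $G$ is a set of vertices in which the remaining vertices have non-empty and pairwise different neighbourhoods. The notion goes back to Slater~\cite{slater}, and the least size of such a set is denoted by $LD(G)$ (all definitions are collected in Section~\ref{section: defs}). Twins can force $LD(G)$ to be close to the order of $G$, as in a complete graph. Garijo, Gonz\'alez and M\'arquez~\cite{GGM} conjectured that half of the vertices suffice once twins are excluded. We give their conjecture in the form in which it appears in~\cite{FHLS}.

\begin{conjecture}\label{conjecture: half}
Every $n$-vertex twin-free graph $G$ without isolated vertices satisfies $LD(G)\leq \frac{n}{2}$.
\end{conjecture}

\noindent The conjecture is known for several classes, including bipartite graphs~\cite{GGM} and split and co-bipartite graphs~\cite{FHLS}. In general, the bound $\lfloor\frac{2n}{3}\rfloor+1$ was obtained in~\cite{GGM}, and Foucaud, Henning, L\"owenstein and Sasse~\cite{FHLS} lowered it to $\lfloor\frac{2n}{3}\rfloor$. The best general bound we know of is $\lceil\frac{5n}{8}\rceil$, due to Bousquet, Chuet, Falgas-Ravry, Jacques and Morelle~\cite{BCFJM}. We give a simpler proof of their theorem, which also improves the constant. Here $L(G)$ is the least size of a locating set, that is, with domination no longer required.

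\begin{theorem}\label{theorem: main}
Every $n$-vertex twin-free graph $G$ satisfies $L(G)\leq\frac{3n}{5}$. Consequently,
\[
LD(G)\leq \left\lfloor\frac{3n}{5}\right\rfloor+1\leq\left\lceil\frac{5n}{8}\right\rceil .
\]
\end{theorem}

\begin{remark}
Since $8L(G)<5n$, we also recover the sharper statement $L(G)\leq\lfloor\frac{5n-1}{8}\rfloor$ of~\cite{BCFJM}. For graphs without isolated vertices, the term $+1$ can be dropped; see Corollary~\ref{corollary: isolate-free}.
\end{remark}

The proof in~\cite{BCFJM} maximises, over all bipartitions of the vertex set, the total number of different neighbourhoods across the cut. It then normalises the optimal bipartition, performs a second maximisation, and balances the sizes of four locating sets. We start instead from an arbitrary minimum locating set $X$, with complement $Y$, and find a single set $Z$ for which $|X|\leq |Y|+|Z|$ and $2|Z|\leq |Y|$.

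Several ingredients come from earlier work. Deleting a vertex whose neighbourhood across the cut is duplicated, and separating classes by a small auxiliary set, are both used in~\cite{BCFJM}. Our exchange step is a relative of the argument in~\cite{GGM,FHLS,BCFJM} that, for an extremal choice of set, a vertex in a non-trivial class cannot split a class. The forest in Claim~\ref{claim: Z small} is the one from the standard proof of Bondy's theorem on induced subsets~\cite{bondy}. No result from these papers is assumed.

\subsection{Definitions and notation}\label{section: defs}

Throughout, $G=(V,E)$ is a finite simple graph with $n\geq1$ vertices, and $N(v)$ is the open neighbourhood of $v$. A vertex $w$ \emph{distinguishes} two vertices $u,v$ if $w\notin\{u,v\}$ and $w$ is adjacent to exactly one of them. A set distinguishes $u,v$ if one of its members does. Two distinct vertices are \emph{twins} if no vertex distinguishes them, and $G$ is \emph{twin-free} if it has no twins.

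For $A\subseteq V$ and $u,v\notin A$, write $u\sim_A v$ if $N(u)\cap A=N(v)\cap A$. This is an equivalence relation on $V\setminus A$. We call $A$ \emph{locating} if it distinguishes every two distinct vertices outside $A$, and \emph{locating-dominating} if moreover every vertex outside $A$ has a neighbour in $A$. A locating set leaves at most one vertex undominated, and adding that vertex shows that $LD(G)\leq L(G)+1$.

\section{Proof of Theorem~\ref{theorem: main}}

Let $X$ be a locating set of minimum size in the twin-free graph $G$, and let $Y=V\setminus X$. Call two distinct vertices $x,x'\in X$ \emph{siblings} if $x\sim_Y x'$. Siblings distinguish the same pairs of $Y$, so for any $D\subseteq X$,
\begin{equation}\label{eq: delete}
\begin{gathered}
\text{if every vertex of $D$ has a sibling outside $D$,}\\
\text{then $X\setminus D$ distinguishes every pair of vertices of $Y$.}
\end{gathered}
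\end{equation}

\begin{claim}\label{claim: f}
To each $x\in X$ that has a sibling we can assign a vertex $f(x)\in Y$ with $x\sim_{X\setminus\{x\}}f(x)$. If $x,x'$ are siblings, then $f(x)\neq f(x')$.
\end{claim}

\begin{proof}
The set $X\setminus\{x\}$ is too small to be locating, yet it distinguishes every pair of $Y$ by~\eqref{eq: delete}. So it fails to distinguish $x$ from some vertex $f(x)\in Y$. If siblings $x,x'$ had $f(x)=f(x')$, then neither $X\setminus\{x,x'\}$ nor $Y$ would distinguish them, and they would be twins.
\end{proof}

In particular, $X$ distinguishes $f(x)$ from $f(x')$ for all siblings $x,x'$. Let $Z$ be an inclusion-minimal subset of $X$ with this property.

\begin{claim}\label{claim: Y cup Z}
$Y\cup Z$ is a locating set.
\end{claim}

\begin{proof}
If two vertices $x,x'\in X\setminus Z$ are not distinguished by $Y$, then they are siblings, and so $x\sim_Z f(x)\not\sim_Z f(x')\sim_Z x'$.
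\end{proof}

\begin{claim}\label{claim: Z small}
$2|Z|\leq |Y|$.
\end{claim}

\begin{proof}
By minimality of $Z$, for each $z\in Z$ there are siblings $x_z,x'_z$ such that $z$ is the only vertex of $Z$ distinguishing $f(x_z)$ from $f(x'_z)$. View the pairs $e_z=\{f(x_z),f(x'_z)\}$ as the edges of an auxiliary graph on $Y$. For each $z$, the only such edge with exactly one end in $N(z)$ is $e_z$, so these edges are distinct and form a forest. Root each tree, and swap the names $x_z,x'_z$ where necessary so that $f(x'_z)$ is the parent of $f(x_z)$. The vertices $f(x_z)$, $z\in Z$, are then distinct.

As $G$ is twin-free, some vertex $g_z$ distinguishes $x_z$ from $f(x_z)$, and $g_z\in Y$ by the definition of $f$. It suffices to show that the two-element subsets $\{f(x_z),g_z\}$ of $Y$ are pairwise disjoint.

Suppose that $w\in\{f(x_z),g_z\}\cap\{f(x_t),g_t\}$ for distinct $z,t\in Z$, and put $D=\{x_z,x_t\}$. Both vertices of $D$ have a sibling outside $D$. Indeed, otherwise $D$ would be an entire class of $\sim_Y$, forcing $x'_z=x_t$ and $x'_t=x_z$, and hence $e_z=e_t$. By~\eqref{eq: delete}, the vertices of $Y$ therefore lie in different classes of $\sim_{X\setminus D}$. Since $f(x_z)\neq f(x_t)$, the only classes of this relation that are not singletons are
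\[
\{x_z,f(x_z)\}\qquad\text{and}\qquad\{x_t,f(x_t)\}.
\]
Each of these two pairs either contains $w$ or is distinguished by $w$. Thus $(X\setminus D)\cup\{w\}$ is a locating set of size $|X|-1$, a contradiction.
\end{proof}

By the minimality of $|X|$ and Claims~\ref{claim: Y cup Z} and~\ref{claim: Z small},
\[
|X|\leq |Y|+|Z|\leq \frac32\,|Y|=\frac32\,\bigl(n-|X|\bigr),
\]
so $L(G)=|X|\leq\frac{3n}{5}$ and $LD(G)\leq\lfloor\frac{3n}{5}\rfloor+1$. Finally, $\frac{3n}{5}<\frac{5n}{8}$, so the integer $\lfloor\frac{3n}{5}\rfloor$ is strictly smaller than $\lceil\frac{5n}{8}\rceil$. Theorem~\ref{theorem: main} follows.\qed

\section{Concluding remarks}

Under the hypotheses of Conjecture~\ref{conjecture: half}, the additive constant can be removed by taking disjoint copies.

\begin{corollary}\label{corollary: isolate-free}
Every $n$-vertex twin-free graph $G$ without isolated vertices satisfies $LD(G)\leq\frac{3n}{5}$.
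\end{corollary}

\begin{proof}
Let $H$ be the disjoint union of $m$ copies of $G$. It is twin-free, because two vertices in different copies are distinguished by any neighbour of either one. A locating-dominating set of $H$ meets each copy in a locating-dominating set of that copy. Hence $m\cdot LD(G)\leq LD(H)\leq\frac{3mn}{5}+1$. Divide by $m$ and let $m\to\infty$.
\end{proof}

It is asked in~\cite{BCFJM} whether the vertex set of every twin-free graph splits into two locating sets; see~\cite{CFHL} for related work. A positive answer would give $L(G)\leq\frac n2$, and hence Conjecture~\ref{conjecture: half}, by the argument just given. In our proof, $Y$ is locating exactly when there are no siblings, that is, when $Z$ is empty. This suggests a stronger form of the question, which we leave open.

\begin{question}
Does every twin-free graph have a minimum locating set whose complement is also locating?
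\end{question}

\begin{thebibliography}{9}

\bibitem{bondy}
J.~A. Bondy.
Induced subsets.
\emph{Journal of Combinatorial Theory, Series B} 12 (1972), 201--202.

\bibitem{BCFJM}
N.~Bousquet, Q.~Chuet, V.~Falgas-Ravry, A.~Jacques and L.~Morelle.
A note on locating-dominating sets in twin-free graphs.
\emph{Discrete Mathematics} 348(2) (2025), 114297. arXiv:2405.18162.

\bibitem{CFHL}
D.~Chakraborty, F.~Foucaud, M.~A. Henning and T.~Laihonen.
A note on partitioning the vertex set of a graph into a dominating set and a locating dominating set.
\emph{Electronic Journal of Combinatorics} 33(1) (2026), P1.51.

\bibitem{FHLS}
F.~Foucaud, M.~A. Henning, C.~L\"owenstein and T.~Sasse.
Locating-dominating sets in twin-free graphs.
\emph{Discrete Applied Mathematics} 200 (2016), 52--58. arXiv:1412.2376.

\bibitem{GGM}
D.~Garijo, A.~Gonz\'alez and A.~M\'arquez.
The difference between the metric dimension and the determining number of a graph.
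\emph{Applied Mathematics and Computation} 249 (2014), 487--501.

\bibitem{slater}
P.~J. Slater.
Domination and location in acyclic graphs.
\emph{Networks} 17 (1987), 55--64.

\end{thebibliography}

\end{document}
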